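# The number of vertices of minimum degree in minimal $k$-factor-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every minimal $k$-factor-critical graph has minimum degree $k+1$. Earlier linear lower bounds on the number of vertices of this degree assume that the graph is $(k+1)$-connected. We determine when this assumption can be dropped. For every $k\notin\{2,3\}$, a minimal $k$-factor-critical graph of order $n$ has at least $\alpha n$ vertices of degree $k+1$, where $\alpha>0$ is an absolute constant. For $k\in\{2,3\}$, there are arbitrarily large examples with at most $k+2$ such vertices. We also prove the lower bound $(\frac12-\frac4{k-2})n$ and show that the constant $\frac12$ is best possible.

## 1 Introduction

Graphs are finite and simple. For $1\le k<n$, a graph $G$ of order $n$ is *$k$-factor-critical* if $G-S$ has a perfect matching for every set $S$ of $k$ vertices. An edge $e$ of such a graph is *critical* if $G-e$ is not $k$-factor-critical, and $G$ is *minimal* if all its edges are critical. Favaron [1] and Yu [10] showed that a $k$-factor-critical graph is $k$-connected and has minimum degree at least $k+1$. We write $\ell(G)$ for the number of vertices of degree $k+1$.

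Favaron and Shi [2] asked whether $\ell(G)\ge1$ for every minimal $G$. Guo, Wu and Zhang [5] proved that $\ell(G)\ge4$ when $k=2$. Guo, Li, Lu and Zhang treated claw-free graphs.

**Theorem 1.1** ([4]). *Let $G$ be a minimal $k$-factor-critical claw-free graph of order $n$. Then $\ell(G)\ge1$. If $k\ge2$ and $G$ is $(k+1)$-connected, then $\ell(G)\ge\frac{k-1}{2k}n$.*

Zhou, Guo and Wang [12] characterized these claw-free graphs for $k\le2$. The question of Favaron and Shi was recently answered by Lu, Luo and Ma [7] and by Zhao [11]. The first of these papers also improves the linear bound.

**Theorem 1.2** ([7, 11]). *Let $G$ be a minimal $k$-factor-critical graph of order $n$. Then $\ell(G)\ge1$. If $G$ is $(k+1)$-connected, then $\ell(G)\ge\frac{kn+2}{2k+1}$.*

The related conjecture of Norine and Thomas [9] on minimal bricks was proved by Feng [3].

The bound in Theorem 1.2 holds because the vertices of degree at least $k+2$ induce a forest, as in Mader's theorem on minimally $(k+1)$-connected graphs [8]. This fails in the presence of $k$-vertex cuts. Our main results assume neither claw-freeness nor extra connectivity.

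**Theorem 1.3.** *Let $k\ge3$ and let $G$ be a minimal $k$-factor-critical graph of order $n$. Then*
$$\ell(G)\ge\Big(\frac12-\frac4{k-2}\Big)n.$$

This bound is positive for $k\ge11$. A finer count gives linearity in the whole possible range.

**Theorem 1.4.** *There is an absolute constant $\alpha>0$ such that, for every $k\notin\{2,3\}$, every minimal $k$-factor-critical graph $G$ of order $n$ satisfies $\ell(G)\ge\alpha n$.*

**Theorem 1.5.** *For every $k\ge2$ there are minimal $k$-factor-critical graphs $G$ of arbitrarily large order $n$ such that*

1. *$\ell(G)\le k+2$, if $k\in\{2,3\}$;*
2. *$\ell(G)\le\frac{k-2}{2k-2}n+2k$, if $k$ is even;*
3. *$\ell(G)\le\frac n2+2k$, if $k$ is odd.*

Thus a linear bound holds exactly when $k\notin\{2,3\}$, and the optimal proportion tends to $\frac12$ as $k\to\infty$. Part 2 also shows that, for every even $k$, the bound of Theorem 1.2 is false without the connectivity assumption. We do not determine the optimal proportion for a fixed $k\ge4$.

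Section 2 contains the preliminaries. Theorems 1.3, 1.4 and 1.5 are proved in Sections 3, 4 and 5, respectively.

## 2 Some preliminaries

We identify a component with its vertex set. For $U\subseteq V=V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$. Put $N[U]=U\cup N(U)$ and $\partial U=|N(U)|$. We write $U+u$ for $U\cup\{u\}$, $U-u$ for $U\setminus\{u\}$, and $x^+$ for $\max\{x,0\}$.

In Sections 2–4, $G$ is $k$-factor-critical of order $n$. A vertex is *low* if it has degree $k+1$, and *high* otherwise. By Tutte's theorem, being $k$-factor-critical is equivalent to
$$c_o(G-S)\le|S|-k\qquad\text{whenever }|S|\ge k,\tag{2.1}$$
where $c_o$ counts odd components.

A *certificate* of a critical edge $e$ is a smallest set $S$ with $|S|\ge k$ and $c_o(G-e-S)>|S|-k$. Write $|S|=k+p$, and call the components of $G-e-S$ the *parts* of $e$. By parity and (2.1), there are exactly $p+2$ odd parts, and the ends of $e$ lie in two different odd parts. We call $e$ *light* if $p=0$, and *heavy* otherwise. Both ends of a heavy edge are high.

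We use two results of Lu, Luo and Ma.

**Lemma 2.1** ([7, Lemma 2.1]).

(i) *Certificates of two distinct critical edges with a common end share at most $k-1$ vertices.*

(ii) *Any $m\ge1$ odd parts together have at least $k+\min\{p,m\}$ neighbors in $S$.*

**Theorem 2.2** ([7, Theorem 1.3]). *If $G$ is $(k+1)$-connected, then every cycle of high vertices has an edge $e$ such that $G-e$ is $(k+1)$-connected and $k$-factor-critical.*

The next lemma will often be used without reference.

**Lemma 2.3.**

(i) *$G-e$ is $k$-connected for every edge $e$.*

(ii) *Let $G'=G$, or let $G'=G-e$ with $e$ heavy. Suppose that $U\ne\emptyset$, $N_{G'}[U]\ne V$ and $|N_{G'}(U)|=k$. Then every component of $G'[U]$ is even and contains at least two neighbors of each vertex of $N_{G'}(U)$.*

*Proof.* (i) Otherwise $e=uv$ is a bridge of $G-Z$ for some $Z$ with $|Z|\le k-1$. Both sides have at least two vertices, since $\delta(G)\ge k+1$. If $U$ is the side containing $u$, then each of $U$ and $U-u$ is cut off in $G$ by at most $k$ vertices. One of them is odd, contrary to $k$-connectivity and (2.1).

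(ii) No odd set is cut off in $G'$ by at most $k$ vertices. So each component $Q$ of $G'[U]$ is even, and by $k$-connectivity it is adjacent to all of $N_{G'}(U)$. If a vertex of $N_{G'}(U)$ had only one neighbor $y\in Q$, then $Q-y$ would be such an odd set. ∎

The counting in the next two lemmas is adapted from [7, Lemmas 3.2 and 4.2]; see also [11, Lemma 3.1]. There it is applied to $(k+1)$-connected graphs and to smallest components. We need the equality cases, which arise from $k$-vertex cuts.

**Lemma 2.4.** *Let $V=F\cup X\cup K$ be a partition with $|X|=k$, $F,K\neq\emptyset$, and no edge between $F$ and $K$. Let $S$ be a certificate of $e$, and put $x(P)=|P\cap X|$ for each part $P$.*

(i) *If $p\ge1$ and at most one odd part meets $X$, then one of $F,K$ contains $S\setminus X$ and all odd parts that miss $X$.*

(ii) *Suppose that at least two odd parts meet $X$. If $K\subseteq S$, then $|K|\le2k$. If $P_0$ and $C$ are distinct parts meeting $F$ and $K$ respectively, then the following hold.*

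- *All parts are odd and meet $X$, and $x(P)=1$ for $P\ne P_0,C$.*
- *$|S\setminus K|=k-x(P_0)$, $\ |S\setminus F|=k-x(C)$ and $|S\cap F|=x(C)+p$.*
- *If $P\ne C$ meets $F$, then $N_{G-e}(P\cap F)=(S\setminus K)\cup(P\cap X)$, and this set has $k$ vertices. In particular, $x(P)=x(P_0)$. The symmetric statement holds for $P\cap K$ when $P\neq P_0$.*

*Proof.* Put $\kappa=|X\setminus S|$. Suppose that $j_F$ odd parts lie in $F$, $j_K$ lie in $K$, and $j_X$ meet $X$. Then $|S\cap F|+|S\cap K|=\kappa+p$. By Lemma 2.1(ii), $j_F\ge1$ implies $|S\cap F|\ge\kappa+\min\{p,j_F\}$, and similarly for $K$.

In (i) we have $j_F+j_K\ge p+1$. Hence one of $j_F,j_K$ is zero, and the other side contains $S\setminus X$.

In (ii), put $c_F=|S\cap F|-j_F$ and $c_K=|S\cap K|-j_K$. Then $c_F+c_K=\kappa+j_X-2\le2k$. Moreover, $j_F\ge1$ implies $c_F\ge\kappa$, and similarly for $K$. This gives the first assertion.

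Now let $P_0$ and $C$ be given. We have $x(P_0)+c_F\ge\kappa$: this is clear if $j_F\geq1$, and otherwise it follows by applying the $k$-connectivity of $G-e$ to $P_0\cap F$. Similarly, $x(C)+c_K\ge\kappa$. So $x(P_0)+x(C)\ge\kappa-j_X+2$.

Since $\sum_Px(P)=\kappa$, equality holds throughout. Thus $P_0$ and $C$ are odd and meet $X$, every other odd part has $x\le1$, and even parts miss $X$. Now $c_F,c_K<\kappa$, so $j_F=j_K=0$, and the stated sizes follow. A part missing $X$ would have fewer than $k$ neighbors. The last assertion follows from $k$-connectivity. ∎

**Lemma 2.5.** *Let $e=uv$ and $e'=uw$ be distinct critical edges, where $u$ is high, with certificates $S$ and $S'$. Let $A$ and $A'$ be their parts containing $u$. Let $C\ne A$ and $C'\ne A'$ be parts of $e$ and $e'$ with $C\cap C'\ne\emptyset$. Then* (a) *or* (b) *holds.*

(a) *Both edges are light, and $\partial(A\cap A')=k+1$.*

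(b) *The following statements hold, also with $e$ and $e'$ interchanged.*

- (b1) *$C$ is odd and meets $S'$. Moreover, $\partial(C\cap C')=k$ and $N[C\cap C']=(C\cup S)\cap(C'\cup S')$.*
- (b2) *Each part $P\ne A,C$ of $e$ has at most one vertex in $S'$, and none if $P$ is even.*
- (b3) *One of $A\cap S'$ and $A'\cap S$ is nonempty. If $A\cap S'\ne\emptyset$, then for each part $P\ne A,C$ of $e$ and each part $P'$ of $e'$, the set $P\cap P'$ is empty or has exactly $k$ neighbors in $G-e$.*

*Proof.* Put $T=S\cap S'$ and $\kappa=k-|T|$. By Lemma 2.1(i), $\kappa\ge1$. Note that $v\in A'\cup S'$ and $w\in A\cup S$.

Mark $p$ odd parts of $e$ other than $A,C$, and $p'=|S'|-k$ odd parts of $e'$ other than $A',C'$. For a part $P$ of either edge, let $a(P)$ be the number of its vertices in the other certificate. A marked part with $a=0$ lies inside a part of the other edge. Let $c(P)$ be $a(P)$ minus the number of marked parts of the other edge inside $P$.

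By Lemma 2.1(ii), $c(P)\ge\kappa$ if $P$ contains such a marked part. Hence $c(P)\ge0$, and $c(P)=0$ only if $a(P)=0$.

If $q$ marked parts of $e$ meet $S'$, then the values of $c$ on the parts of $e'$ sum to $\kappa+q$. The symmetric statement also holds. Therefore
$$c(A)+c(A')+c(C)+c(C')\le2\kappa.\tag{2.2}$$
The set $C\cap C'$ is separated from $u$ by $(C\cap S')\cup(C'\cap S)\cup T$. So $a(C)+a(C')\ge\kappa$, and hence $c(C)+c(C')\ge\kappa$.

**Case 1.** $a(A)+a(A')<\kappa$.

The set $Q=(A\cap S')\cup(A'\cap S)\cup T$ has at most $k-1$ vertices, and $N(A\cap A')\subseteq Q+v+w$. As $u$ is high, $(A\cap A')-u$ is nonempty. Its neighbors lie in $Q+u$, so it is even. Thus $A\cap A'$ is odd, and (a) follows.

**Case 2.** $a(A)+a(A')\ge\kappa$.

Equality holds in (2.2), whichever parts were marked. So $c(A)+c(A')=c(C)+c(C')=\kappa$, marked parts have $c\le1$, and all remaining parts have $c=0$.

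Suppose that $C'$ is odd and misses $S$. Then $C'\subseteq C$. Applying (2.1) to $C'$ together with the marked parts inside $C$ gives $c(C)\ge\kappa+1$, a contradiction. So $C'$ meets $S$ if it is odd, and symmetrically for $C$.

Suppose that $C$ is even. Then any odd part of $e$ other than $A$ can be left unmarked, so none of them meets $S'$, and $q=0$. The part containing $v$ lies in $A'$ and has at least $k$ neighbors in $S$, so $c(A')\ge\kappa$. Hence $c(C')=0$, and $C'$ is even. By symmetry $c(A)\ge\kappa$, a contradiction. This proves (b1).

It follows that $\kappa\ge2$, and that every part other than $A,A'$ has $a=c\le\kappa-1$. This proves (b2).

The first sentence of (b3) holds by the case assumption. If $a(A)\ge1$, then also $a(A')=c(A')\le\kappa-1$. So $P\cap P'$ has at most $1+(\kappa-1)+|T|=k$ neighbors in $G-e$. ∎

## 3 Proof of Theorem 1.3

We bound the number of critical edges joining two high vertices. We direct such edges towards a root $r$, count the resulting arcs, and then average over $r$. Minimality of $G$ is not used until the end of this section.

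Fix $r$ and put $W=V\setminus N[r]$. Every nonempty $U\subseteq W$ has $\partial U\ge k$. We call $U$ a *fragment* if $\partial U=k$. By Lemma 2.3, a fragment is even, and no outside vertex has exactly one neighbor in it. We have
$$\partial(U\cap U')+\partial(U\cup U')=\partial U+\partial U'-\big|(N[U]\cap N[U'])\setminus N[U\cap U']\big|.\tag{3.1}$$
So if two fragments meet, their union and intersection are fragments. The same notions apply in $G-e$ when $e$ is heavy and not incident with $r$.

If $u$ lies in a fragment, let $F_u$ be the smallest fragment containing $u$. The *class* of $u$ is $R=\{z:F_z=F_u\}$, and we also write $F_R=F_u$. Every fragment properly contained in $F_R$ misses $R$.

The maximal fragments contained in $F_R\setminus R$ partition this set. We call them the *blocks* of $R$, and denote their number by $s(R)$. In particular, $|R|$ is even. The *entrances* of a block $B$ are the vertices of $N(B)\cap R$. A subset of $F_R$ is *regular* if it contains every block that it meets. Let $\lambda$ be the number of classes without blocks.

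**Lemma 3.1.** *$\sum_R(s(R)-1)^+\le\lambda$. Equivalently, $\sum_R(s(R)-1)\le0$.*

*Proof.* Add the sets $F_R$ one at a time, in order of size, to a hypergraph. Its components are fragments. When $F_R$ is added, each existing component misses $R$, and so meets at most one block of $R$. Each block meets some component. Thus the number of components rises by one if $s(R)=0$, and drops by at least $s(R)-1$ otherwise. ∎

**Definition 3.2.** Fix one certificate for each heavy edge. For light edges, allow any certificate. Let $e=uv$ be critical, with $u$ high. The pair $(u,v)$ is an *arc at $u$*, with *tail* $u$ and *head* $v$, if $r\notin A\cup S\cup\{v\}$ for an allowed certificate $S$, where $A$ is the part containing $u$.

We denote by $C$ the part containing $r$, and put $M=V\setminus(S\cup C)\subseteq W$. The odd parts other than $A$ and $C$ are the *side parts*. Objects belonging to other arcs carry primes or subscripts.

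The *weight* of the arc is $1$ if $e$ is light or $v\in C$. Otherwise it is $\frac{|C|+1}{2|C|}$.

**Lemma 3.3.** *Let $uv$ be a critical edge with two high ends. Summed over all roots, the arcs $(u,v)$ and $(v,u)$ have total weight at least $n-k-2$.*

*Proof.* Use one certificate $S$. A part $P$ containing $u$ or $v$ contributes $|P|-1$. Any other part $P$ contributes at least $|P|+1$. The sum is at least $n-|S|-2+p=n-k-2$. ∎

Let $u$ be high. A *witness* for $(u,v)$ is a set $U\subseteq W$ with $v\notin U$, $N(v)\cap U=\{u\}$ and $\partial U=k+1$. Every light arc has the odd witness $A$. We note the following fact.

$(\ast)$ If $U\subseteq W$ and $\partial U\le k+1$, then at most two vertices outside $U$ have $u$ as their only neighbor in $U$.

Indeed, otherwise the nonempty set $U-u$ has at most $k-1$ neighbors.

A high vertex $u$ is *forked at $B$* if $B$ is a block of its class, $u$ is an entrance of $B$, and $u$ has exactly two neighbors outside $N[B]$. These two neighbors are the heads of two light arcs at $u$, both with $A=B+u$.

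**Lemma 3.4.** *Let $u$ be a high vertex in a fragment, let $F=F_u$, and let $U$ be a witness for $(u,v)$.*

(i) *$U\cup F$ is a fragment, and $U\cap F$ is a witness of the same parity as $U$.*

*Assume now that $U\subseteq F$.*

(ii) *Let $B$ be a block meeting $U$. If $v\notin N[B]$, then $U\cup B$ is a witness of the same parity. If $v\in N[B]$, then $U\cup B=F$ and $U$ is even.*

(iii) *Let $U'\subseteq F$ be a witness for $(u,w)$, with $w\ne v$. If $U\cup U'\ne F$, then $u$ is forked at a block $B$, and $v,w\notin N[B]$.*

(iv) *If $u$ is forked at $B$ and $v\in N[B]$, then $U\cup B=F$ and $U$ is even. Hence a forked vertex has exactly two light arcs.*

*Proof.* In (i) we have $\partial(U\cap F)\ge k+1$, so $U\cup F$ is a fragment by (3.1). The parity statement follows because fragments are even.

In the first case of (ii), $\partial(U\cup B)\ge k+1$, so $U\cap B$ is a fragment. In the second case, $v$ is counted by the last term of (3.1), so both $U\cap B$ and $U\cup B$ are fragments.

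In (iii), (3.1) gives $\partial(U\cap U')=k+1$. So $Q=(U\cap U')-u$ is a fragment adjacent to $u$, and $v,w$ are the only neighbors of $u$ outside $N[Q]$. Let $B$ be the block containing $Q$. Since $B+u$ is odd, $u$ has at least two neighbors outside $N[B]$. These must be $v$ and $w$.

In (iv), if $U\cup B\ne F$, then $U\cap(B+u)$ contradicts $(\ast)$ by (3.1). So $U\cup B=F$. Either (ii) applies or $U=F\setminus B$, and in both cases $U$ is even. ∎

Call $u$ *busy* if there are at least three arcs at $u$. Lemma 2.5 applies to any two arcs at $u$. We call them *separated* if (b) holds.

**Lemma 3.5.** *A busy vertex $u$ lies in a fragment. Put $F=F_u$, $X=N(F)$ and $K=V\setminus N[F]$.*

(i) *Two arcs at $u$ are separated unless both are light and $u$ is forked. For separated arcs, $C\cap X$ and $C'\cap X$ are nonempty and disjoint, and*
$$F\cap(C\cup S)\cap(C'\cup S')=\emptyset.\tag{3.2}$$

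(ii) *For a heavy arc at $u$, one of the following holds.*

- *$M\subseteq F$ and $S\subseteq N[F]$. We call the arc* inner.
- *The conclusions of Lemma 2.4(ii) hold with $P_0=A$. We call the arc* crossing. *In this case $A\cap F$ is a witness, and $F\cup M$ is a fragment with neighborhood $(S\setminus F)\cup(C\cap X)$.*

*Proof.* Take three arcs at $u$. If (a) held for both pairs $1,2$ and $1,3$, then (3.1) would give $\partial(A_1\cap A_2\cap A_3)\le k+1$, contrary to $(\ast)$. So some pair is separated. For every separated pair, $V\setminus N[C\cap C']$ is a fragment containing $u$. This proves the first assertion and (3.2), and shows that $C\cap C'\subseteq K$.

If (a) holds for a pair, then $A\cap A'\cap F$ is a witness for both arcs. So $u$ is forked by Lemma 3.4(iii).

Consider a heavy arc. By (b1), $C$ is odd. Suppose that at most one odd part meets $X$. The parts containing $u$ and $v$ both meet $N[F]$, so one of them lies in $F$. By Lemma 2.4(i), $S\subseteq N[F]$, the part $C$ meets $X$, and the other odd parts lie in $F$. Every component of $G[K]$ is adjacent to all of $X$, so $K\cup X\subseteq C\cup S$. Thus the arc is inner. Otherwise Lemma 2.4(ii) applies and gives the remaining assertions of (ii).

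In both cases $C$ meets $X$. For a light arc in a separated pair, $C$ is odd and so contains both $v$ and $r$. Hence it also meets $X$. ∎

**Definition 3.6.** Let $u$ be busy, with class $R$. A crossing arc $(u,v)$ is

- *narrow*, if a side part meets $F_u$;
- *outer of the first kind*, if it is not narrow, $v\in C$ and $R\subseteq A$;
- *outer of the second kind*, if it is not narrow and $v\notin C$.

The remaining crossing arcs and the light arcs at $u$ are *ordinary*. For a busy vertex $u$ that is not forked, let $m_u$ be the number of ordinary arcs at $u$. Put $m_u=0$ for all other vertices.

By Lemma 3.4(iv), a busy forked vertex has exactly two ordinary arcs.

Suppose that $u$ is busy and not forked. An ordinary arc $(u,v)$ has $v\in C$, and $M\cap F_u$ is a witness that is odd or does not contain $R$. By Lemma 3.4(ii), adding the blocks that it meets gives a regular witness. By Lemma 3.4(iii), two witnesses in $F_u$ for distinct arcs at $u$ have union $F_u$.

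**Lemma 3.7.** *Let $R$ be a class with $t$ vertices and $s$ blocks. For every $\rho\in R$,*
$$\sum_{u\in R-\rho}(m_u-2)^+\le\min\{(t+s-3)^+,\,k-1\}.$$
*Consequently, $\sum_{u\in R}(m_u-2)^+\le\min\{t+2s-2,\,2k\}$.*

*Proof.* The second assertion follows from the first by choosing $\rho$ with $m_\rho$ smallest.

Put $F=F_R$ and $X=N(F)$. Call $U\subseteq F$ *tight* if it is regular, contains $\rho$, and has $\partial U=k+1$. If $U,U'$ are tight and $U\cup U'\ne F$, then by (3.1) their union and intersection are tight, and
$$N[U\cap U']=N[U]\cap N[U'].\tag{3.3}$$

Consider the ordinary arcs that have a tight witness and whose tail $u\ne\rho$ satisfies $m_u\ge3$. At each such $u$, this omits at most one ordinary arc.

For such an arc $(u,v)$ with tight witness $U$, the set $U-u$ is tight and $v\notin N[U-u]$. Let $U_v$ be the union of all tight sets $U'$ with $v\notin N[U']$. Then $U_v$ is tight, and $U_v+u=U_v\cup U$ is a tight witness. Put $P_v=F\setminus U_v$. Applying (3.1) to $U_v+u$ and $U'$ gives
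$$U'\text{ tight},\quad u\notin U',\quad v\in N[U']\quad\Longrightarrow\quad(F\setminus U')\cap P_v=\{u\}.\tag{3.4}$$

For a nonempty regular set $P$, let $\mu_1(P)+1$ be the total number of blocks and vertices of $R$ in $P$. Let $\mu_2(P)$ be the number of vertices of $X$ with no neighbor in $F\setminus P$. Both functions are monotone. Both satisfy $\mu(P\cup P')\ge\mu(P)+\mu(P')$ when $|P\cap P'|\le1$.

Clearly $\mu_1(P_v)\ge1$. Suppose that $\mu_2(P_v)=0$. Then $N(U_v+u)=X+v$. So the set $Z=P_v-u$ satisfies $N(Z)\subseteq X+u$, and $v$ is the only neighbor of $u$ in $Z$. Hence $X\subseteq N(Z)$. For a second ordinary arc at $u$ we have $Z\subseteq M'-u$. But the nonempty set $C'\cap X$ has no neighbor in $M'-u$, a contradiction. So $\mu_2(P_v)\ge1$.

Let $\mu\in\{\mu_1,\mu_2\}$. Add the distinct sets $P_v$ to a hypergraph in order of size, each together with its arcs. The *score* of a component is $\sum(d_u-1)^+$ over its vertices, where $d_u$ counts the arcs at $u$ added so far. We show that each component $Q$ has score at most $\mu(Q)-1$. Note that $F\setminus Q$ is tight.

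Let $P$ be the next set, with arcs $(u_i,v_i)$. Their tails are distinct. For every earlier set $P_{v'}$ we have $v_i\in N[U_{v'}]$, since otherwise $P\subseteq P_{v'}$. Suppose that $u_i$ is already the tail of an arc, and lies in the component $Q_i$. Then (3.3) and (3.4) give $Q_i\cap P=\{u_i\}$.

First merge $P$ with the components that meet it and are not among these $Q_i$. The bound is preserved, by the properties of $\mu$ and since $\mu(P)\ge1$. Then merge the $Q_i$ one at a time. Each step increases the score by at most $(\mu(Q_i)-1)+1$, and increases $\mu$ by at least $\mu(Q_i)$. This completes the induction.

If there is any arc to add, the total score is at most $\mu(F-\rho)-1$. Since $\mu_1(F-\rho)=t+s-2$ and $\mu_2(F-\rho)\le k$, the lemma follows. ∎

**Lemma 3.8.** *Let $1,2,3$ be distinct arcs at $u$, where arc $1$ is inner and arcs $2,3$ are separated. Then $A_1\cap S_2=\emptyset$, $C_2\cap F_u=\emptyset$, and $S_2\cap F_u$ is independent. In particular, a busy vertex has at most one inner arc.*

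*Proof.* Put $F=F_u$ and $X=N(F)$. Let $P\subseteq F$ be a side part of arc 1. At most one neighbor of $P\cap C_3$ lies in $P$, by (b2). Its other neighbors lie in $S_1\cap(C_3\cup S_3)$, and hence in $X$ by (3.2). They avoid $C_1$, and they avoid $C_2$ by (3.2) for arcs 2 and 3. So $P\cap C_3$ has at most $k-1$ neighbors, and is therefore empty. Likewise $P\cap C_2=\emptyset$.

By (b1), there is a vertex $x\in S_1\cap C_3$. By Lemma 2.1(ii), $x$ has a neighbor $y$ in some side part $P$ of arc 1. All neighbors of $x$ in $P$ lie in $S_3$, so $y$ is the only one. Thus $y$ lies in no fragment of $G-e_1$ contained in $P$. Also $y\notin S_2$, by (3.2). Now (b3) gives $A_1\cap S_2=\emptyset$.

Let $P$ be $A_1$ or an even part of arc 1. In $G-e_2$, the neighbors of $P\cap C_2$ lie in $S_1\cap(C_2\cup S_2)$, which has at most $k-1$ vertices by (b1). So $P\cap C_2=\emptyset$. With (3.2), this gives $C_2\cap F=\emptyset$. The vertices of $S_2\cap F$ lie in distinct side parts of arc 1, so they are independent.

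If arc 2 were also inner, then $A_2\cap S_1=\emptyset$ as well, contrary to (b3). ∎

**Lemma 3.9.** *The tail of a narrow arc is forked at a block of which it is the only entrance. No vertex has two narrow arcs.*

*Proof.* Consider a narrow arc at $u$, with $F=F_u$, $X=N(F)$ and $T=S\cap X$. By Lemma 2.4(ii), $A\cap X$ is a single vertex $a$, and $|T|\le k-3$. Some side part meets $F$ in a fragment $Q$ of $G-e$, and $T\subseteq N(Q)$.

Take another arc at $u$. Let $P$ be a side part of the narrow arc. By (3.2), the neighbors of $P\cap F\cap C'$ in $G-e$ lie in $T\cup(P\cap X)\cup(P\cap S')$. This set has at most $k-1$ vertices, so $P\cap F\cap C'=\emptyset$.

Hence a vertex $x\in C'\cap X$ has no neighbor in $S\cap F$, and at most one in each $P\cap F$. So $x\notin T$, as it would have two neighbors in $Q$. Nor does $x$ lie in a side part $P$: it would have two neighbors in $P\cap F$ if this set is nonempty, and a neighbor in $S\cap F$ otherwise. Finally, $x\notin C$. Thus $C'\cap X=\{a\}$.

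It follows that two further arcs at $u$ cannot be separated. So $u$ is forked at a block $B$, and $F\setminus A\subseteq B$ by Lemma 3.4(iv). Every vertex of $X-a$ has a neighbor in $F\setminus A$. Therefore $N(B)=X-a+u$. A second narrow arc would have $a\in A'\cap C'$, which is impossible. ∎

**Lemma 3.10.** *Let $(u,v)$ be an outer arc.*

(i) *There is a class $R^*$, the* top class *of the arc, with $F_{R^*}=F_u\cup M$ and $R^*\subseteq M$. The set $F_u$ lies in a block $B$ of $R^*$. Each side part misses $B$ and contains exactly one entrance of $B$.*

(ii) *If the arc is of the second kind, then $v$ is such an entrance, and $(v,u)$ is an arc of the same weight. This reverse arc is inner if $v$ is busy.*

(iii) *At most two outer arcs of the first kind have the same pair $(R^*,B)$.*

*Proof.* (i) Put $F^*=F_u\cup M$. Let $P$ be a side part, and let $d$ be its vertex in $N(F_u)$. The set $P-d$ is empty or a fragment of $G-e$. Since $P$ is odd, $d$ lies in no fragment of $G-e$ contained in $P$.

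Apply Lemma 2.4 to $F_d\subseteq F^*$. Case (ii), with $P_0=P$, would make $P\cap F_d$ such a fragment. So case (i) applies. If the side it provides were not $F_d$, then the component of $G[F_d]$ containing $d$ would be such a fragment. Thus all odd parts other than $C$ lie in $F_d$. Hence $u\in F_d$ and $F_d=F^*$.

Let $R^*$ be the class of $d$, and let $B$ be its block containing $F_u$. Both $P$ and $C$ meet $N(B)$, so Lemma 2.4(ii) applies to $B$ with $P_0=A$. If $P\cap B$ were nonempty, it would be adjacent to $S\cap F_u\ne\emptyset$. This is impossible because $P\cap N[F_u]=\{d\}$.

(ii) The vertex $v$ lies in a side part and in $N[F_u]$. So $v$ is one of the vertices $d$ above, and $M\subseteq F_v$.

(iii) Take two such arcs $(u,v)$ and $(u',v')$. The side parts of each lie in $F^*\setminus B\subseteq M\cap M'$, and $u,u'\in B$. Every vertex of a certificate has a neighbor in a side part, by Lemma 2.1(ii). Hence
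$$C\cap S'=C'\cap S=\emptyset.\tag{3.5}$$

**Claim.** $u'\in C$ or $u\in C'$.

Otherwise $C=C'$, by (3.5) and the connectivity of parts. Then $u\ne u'$, $u\in S'$ and $u'\in S$. Let $m$ be the number of common side parts. The side parts and $C$ give $p+p'-m+1$ odd components of $G-(S\cup S')$.

We have $|S\cap S'|\ge k+m$. For $m\ge1$ this follows from (2.1). For $m=0$ it holds because $C$ has at least $k+1$ neighbors in $S$, and all of them except $u'$ lie in $S'$. So $|S\cup S'|\le k+p+p'-m$, contrary to (2.1). This proves the claim.

If $u'\in C$, then $u'\in F^*\setminus M\subseteq F_u\setminus A$. As $A$ contains the class of $u$, we get $F_{u'}\subsetneq F_u$. So if there are three arcs, we may label them so that $u',u''\in C$ and $u''\in C'$.

Put $Z=S\cap N[F_u]$, so that $|Z|\le k-1$. By (3.5), $e'$ is a bridge of $G[C]$. Its side $J$ containing $u'$ lies in $A'\cap C\subseteq F_u$, so $N(J)\subseteq Z+u+v'$. Since $v'$ has only one neighbor in $J$, we have $\partial J\ge k+1$. Hence $|Z|=k-1$ and $v\in J$.

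The corresponding side $J''$ of $e''$ also contains $v$, and neither side contains $r$. So they are nested, and $J\subsetneq J''$ because $u''\notin J$. The same argument now gives $N(J''\setminus J)=Z+u'+v''$. Thus $J''\setminus J$ is a witness for $(u'',v'')$. By Lemma 3.4(i),
$$\Phi=(J''\setminus J)\cup F_{u''}\subseteq F_u$$
is a fragment.

Put $Y=C\cap N(F_u)=C\cap N(F^*)$ and $Z_0=Z\cap\Phi$. By (3.5), $Y=C''\cap N(F^*)\subseteq N(F_{u''})$. So $N(\Phi)$ contains $Z\setminus Z_0$, $Y$ and $u'$. In particular, $Z_0\ne\emptyset$.

By Lemma 2.1(ii), at least $\min\{|Z_0|,p\}+1$ odd parts of $e$ other than $C$ have a neighbor in $Z_0$. None of them lies inside $\Phi$, so each meets $N(\Phi)$. As $|Z_0|\le|S\cap F_u|=|Y|+p$, we obtain
$$\partial\Phi\ge(k-1-|Z_0|)+(|Y|+1)+\min\{|Z_0|,p\}+1\ge k+1,$$
a contradiction. ∎

**Proposition 3.11.** *The arcs for the root $r$ have total weight at most $\frac72h_r+\frac52|W|$, where $h_r$ is the number of high vertices in $W$. Consequently, if $G$ has $h$ high vertices, then at most $\frac72h+\frac52n$ critical edges join two high vertices.*

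*Proof.* Consider a class $R$ with $t$ vertices and $s$ blocks. Charge to $R$:

- $(m_u-2)^+$ ordinary arcs at each $u\in R$;
- the narrow arcs at vertices of $R$;
- the outer arcs of the first kind with top class $R$.

By Lemmas 3.7, 3.9 and 3.10, this is at most $t+5s-2$ arcs. By Lemma 3.1, the sum over all classes is at most $\sum_R(|R|+3)\le\frac52|W|$.

Charge each outer arc of the second kind to its head, and each remaining arc to its tail. An outer arc of the second kind has $|C|\ge3$, so it and its reverse together weigh at most $\frac43$. A vertex that is not busy therefore receives at most $\frac83$. By Lemmas 3.8 and 3.10(ii), a busy vertex receives at most $2+\frac43<\frac72$.

For the second assertion, we may assume that $n>k+2$. We have $|W|\le n-k-2$ and $\sum_rh_r\le h(n-k-2)$. Now sum over $r$ and apply Lemma 3.3. ∎

**Proof of Theorem 1.3.** Let $\ell=\ell(G)$ and $h=n-\ell$. Let $e_H$ be the number of edges joining two high vertices. Counting degrees gives
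$$(k+2)h\le2e_H+(k+1)\ell.\tag{3.6}$$
Since all edges are critical, $2e_H\le7h+5n$. Hence $(2k-4)\ell\ge(k-10)n$. ∎

## 4 Proof of Theorem 1.4

Let $G$ be minimal and let $k\ge4$. In this section, constants in $O(\cdot)$ may depend on $k$. We first bound $\lambda$, following the idea of [7, Section 4].

**Lemma 4.1.** *If $n>6k$, then $\lambda\le\ell(G)+1$.*

*Proof.* The classes without blocks are the minimal fragments, and they are pairwise disjoint. For all but at most one of them, the set $K=V\setminus N[F]$ has more than $2k$ vertices. We show that every such $F$ contains a low vertex.

Otherwise $G[F]$ has minimum degree at least two, and so contains a cycle. Obtain $H$ from $G[N[F]]$ by making $X=N(F)$ a clique. By the minimality of $F$, the graph $H$ is $(k+1)$-connected. It is also $k$-factor-critical: since $K$ is even, a matching covering $K$ matches an even number of vertices of $X$ into $K$, and these can be paired within the clique.

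By Theorem 2.2, some edge $e$ of $G[F]$ leaves $H-e$ both $(k+1)$-connected and $k$-factor-critical. In particular, every nonempty proper subset of $F$ has more than $k$ neighbors in $G-e$. Let $S$ be a certificate of $e$ in $G$.

Suppose that at most one odd part meets $X$. If $p=0$, then a part containing an end of $e$ is a proper subset of $F$ with at most $k$ neighbors in $G-e$. If $p\ge1$, then Lemma 2.4(i) shows that $S$ violates (2.1) in $H-e$. Both are impossible.

So at least two odd parts meet $X$. By Lemma 2.4(ii), some part $C$ meets $K$. Let $P_0\ne C$ be a part containing an end of $e$. Then $P_0\cap F$ has exactly $k$ neighbors in $G-e$, again a contradiction. ∎

For a class $R$, add up the weights of the arcs at vertices of $R$ that are not outer, and of the outer arcs with top class $R$. Subtract $2|R|$, and call the result $\operatorname{ex}(R)$.

**Lemma 4.2.** $\operatorname{ex}(R)\le O(s(R)+1)$.

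*Proof.* There are at most $k\,s(R)$ entrances, and this bounds the number of forked vertices. By Lemmas 3.7–3.10, it remains to bound the number of vertices $u\in R$ that have an inner arc and $m_u\ge2$.

Let $(u,v)$ be an ordinary arc at such a vertex. By Lemma 3.8, $C\cap F_R=\emptyset$. So $v\in N(F_R)$, and $v$ has at most $|S\cap F_R|+1\le k+1$ neighbors in $F_R$. Hence there are at most $k(k+1)$ such vertices $u$. ∎

Call a class *plain* if it has exactly one block and contains no low vertex.

**Lemma 4.3.** *If the root is high and $R$ is plain, then $\operatorname{ex}(R)\le\frac{k-2}2|R|-\frac15$.*

*Proof.* Put $F=F_R$, $X=N(F)$ and $t=|R|$. Let $B$ be the block, let $j$ be the number of its entrances, and put
$$I=R\setminus N(B),\qquad R'=N[F]\setminus N[B].$$
Then $|X\setminus N(B)|=j$ and $|R'|=t$.

For separated arcs, $C\cap C'$ is even, has $k$ neighbors, and contains the high vertex $r$. So it has at least four vertices, and $|C|\ge5$. Thus a heavy arc at a busy vertex with $v\notin C$ has weight at most $\frac35$.

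For a busy vertex $u\in R$ that is not forked, let $d_u$ be the number of ordinary arcs at $u$ having a witness $U$ with $B\subseteq U\subseteq F$. Then $d_u\ge m_u-1$. Also $d_u\le t-1$, since the sets $F\setminus U$ are disjoint nonempty subsets of $R-u$.

If $u$ has an inner arc and $m_u\ge2$, then $d_u=m_u$. Indeed, by Lemma 3.8, $F\setminus M$ is independent for each ordinary arc at $u$, so it does not contain $B$.

Thus $u$ has at most $2+(d_u-1)^+$ arcs that are not outer. Put $\eta=\sum_u(d_u-1)^+$.

**Claim 1.** *$\eta\le t-1$. If equality holds, then every vertex of $R'$ is the head of an arc counted by some $d_u$.*

The counted arcs form a bipartite graph between their tails and a separate copy of $R'$. It suffices to show that this graph is a forest. Suppose that it has a cycle. In this argument, all witnesses contain $B$ and lie in $F$.

Among all witnesses for arcs of the cycle, choose a smallest one, $U_0$, say for $(u,v_0)$. Let $(u,v)$ be the other arc of the cycle at $u$, and let $U$ be a smallest witness for it. Then $F\setminus U\subseteq U_0-u$.

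Follow the cycle from $u$ through $v$. Let $v'$ be the first head in $N[U]-v$; it exists because $v_0\in N[U]-v$. The tail $u'$ preceding $v'$ is not in $U$. Let $U'$ be a witness for $(u',v')$. Then $v'$ is counted by the last term of (3.1).

If $U\cap U'=B$, then $U'\subseteq U_0-u$, contrary to the choice of $U_0$. So $\partial(U\cap U')\ge k+1$. By (3.1), $U\cup U'=F$, $\partial(U\cap U')=k+1$, and $v'$ is the only vertex counted by the last term.

Now $v\in N[F\setminus U]\subseteq N[U']$, so $v\in N[U\cap U']$. Hence $U\cap U'$ is a smaller witness for $(u,v)$, a contradiction. This proves Claim 1.

Call an arc *special* if it is an inner arc at a forked vertex of $R$, or an outer arc with top class $R$.

**Claim 2.** *For a special arc, $R\subseteq M\subseteq F$, both ends lie in $N[B]$, and $C$ meets $X\cap N(B)$. The part $A$ contains an entrance, and each side part contains exactly one. So $p+1\le j\le k-1$. Moreover:*

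- *a part with at most one entrance misses $I$;*
- *each odd part other than $C$ meets $B$ in the empty set or in a fragment of $G-e$;*
- *either $t=j$ and a side part meets $B$, or all side parts are single vertices and $p$ is odd.*

For an outer arc, the first two sentences follow from Lemma 3.10(i) and Lemma 2.4(ii) applied to $B$.

For an inner arc at a forked vertex $u$, compare it with a light arc at $u$ having $A'=B+u$ and $S'=N(B)-u+w$, where $w\notin N[B]$ is a neighbor of $u$. The even parts of this light arc are fragments missing $u$, so they miss $R$. Thus (3.2) gives $R\subseteq M$. By (b1), $C$ meets $S'$, and $w\notin C$; so $C$ meets $X\cap N(B)$. By (b2), side parts have at most one entrance, and even parts have none.

For either type of arc, $N(P\cap I)$ consists of entrances in $P$ and vertices of $S\cap X$, and $|S\cap X|\le k-1$. Since $P\cap I$ cannot be a fragment, the first item follows.

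If a side part meets $B$, apply Lemma 2.4(ii) to $B$ with this part as $P_0$. Then all parts other than $C$ have exactly one entrance, and $t=j$. Otherwise each side part is a single entrance.

The second item follows from Lemma 2.4(ii). In particular, $|A\cap R|$ is odd. As $t=|A\cap R|+p$ is even, $p$ is odd. This proves Claim 2.

We also note:

$(\dagger)$ For each vertex $d$, at most one special arc has head $d$ and has $\{d\}$ as a part.

Indeed, the certificates of two such arcs would share at least $k$ neighbors of $d$, contrary to Lemma 2.1(i).

If there is no special arc and no narrow arc at a vertex of $R$, then $\operatorname{ex}(R)\le\eta\le t-1$, which suffices.

If there is a narrow arc, then $j=1$, so there is no special arc. No vertex has both an inner arc and $m_u\ge2$, since its ordinary arcs would have two heads in $X\setminus N(B)$. Lemma 3.7, with $\rho$ the tail of the narrow arc, gives $\operatorname{ex}(R)\le(t-2)+1$, which suffices.

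So assume that a special arc exists. Then $2\le j\le k-1$, and there is no narrow arc. Let $f\le j$ be the number of forked vertices in $R$. Put $\beta=1$ if some special arc is outer of the first kind, and $\beta=0$ otherwise.

If $\beta=1$, the side parts of such an arc are high vertices with all their neighbors in $S$. So $p\ge3$. None of these vertices is forked, since it would have degree at most $|S\cap N[B]|+2\le k+1$. Hence $f\le j-3\beta$.

An outer arc of the second kind and its reverse together weigh at most $1+\frac15$. With $(\dagger)$, this gives
$$\operatorname{ex}(R)\le\eta+f+2\beta+\tfrac15j.\tag{4.1}$$

**Case 1.** $k\ge6$.

By (4.1), $\operatorname{ex}(R)\le t-1+\frac65\min\{t,k-1\}$. For even $t$, this is at most $\frac{k-2}2t-\frac15$.

**Case 2.** $k\in\{4,5\}$ and $t>j$.

For each special arc, Claim 2 shows that $I\subseteq A$ and that $A$ has at least two entrances. So $p\le j-2\le2$, and hence $p=1$. The side part is a single high vertex $d$, and $|S|=k+1$. Therefore $d$ is the head, and $d$ has no neighbor in $I$.

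Since $\partial I\ge k+1$ and $|S\cap X|\le k-1$, at least two entrances have neighbors in $I$. By $(\dagger)$, there are at most $j-2\le k-3$ special arcs. Hence $\operatorname{ex}(R)\le t-1+\frac35(k-3)$, which suffices.

**Case 3.** $k=5$ and $t=j=4$.

By (4.1), it suffices to show that $\eta+f+2\beta\le5$. If $f=4$ then $\eta=0$, and if $f=3$ then $\eta\le2$. So the inequality can fail only if $f=\beta=1$ and $\eta=3$.

In that case, let $x_1,x_2\in R'$ be the neighbors of the forked vertex. Each of the other three vertices of $R$ has at least three neighbors in $R'$.

By Claim 1, $x_i$ is the head of an arc with a witness $B\cup R_0$, where $R_0\subseteq R$. The set $R_0$ avoids the forked vertex and has exactly $|R_0|+1$ neighbors in $R'$. Only one vertex of $R_0$ is adjacent to $x_i$. This forces $|R_0|=3$.

So two of the three vertices miss $x_1$, and two miss $x_2$. One of them misses both, a contradiction.

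**Case 4.** $k\in\{4,5\}$ and $t=j=2$.

Both vertices of $R=\{d,d'\}$ are forked, so $\eta=\beta=0$. For $k=5$, inequality (4.1) suffices. For $k=4$, we show that all special arcs lie on one edge, which gives $\operatorname{ex}(R)\le\frac65$.

Otherwise, by Lemmas 3.8 and 3.10(ii), there are inner arcs $(d,v)$ and $(d',v')$ on distinct edges $e$ and $e'$. Each has exactly one side part, say $P\ni d'$ and $P'\ni d$ respectively. In particular, $dd'$ is not an edge.

The set $A-d$ is empty or a fragment of $G$, and hence of $G-e'$. The set $P'-d$ is empty or a fragment of $G-e'$. So $A\cap P'$ is odd, and it contains no end of $e'$. Since $e$ is heavy, $A\cap P'$ has at least $k+1$ neighbors in $G-e$. Therefore
$$|A\cap S'|+|P'\cap S|+|S\cap S'|\ge k+1.$$
Adding the symmetric inequality and using $|S|=|S'|=k+1$, we get $C\cap S'=C'\cap S=\emptyset$. Hence $C=C'$.

As $d\in P'$ and $d'\in P$, neither $v$ nor $v'$ lies in $C$. So $S=N(C)=S'$, by Lemma 2.1(ii). Now $v'\in P-d'$, and $d'$ has a second neighbor in the component of $G[P-d']$ containing $v'$. Thus $e'$ lies on a cycle avoiding $S'$, a contradiction. ∎

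**Proof of Theorem 1.4.** For $k\ge11$, Theorem 1.3 gives $\ell(G)\ge n/18$. So it suffices to find a constant for each $k\in\{1,4,5,\dots,10\}$. Put $\ell=\ell(G)$.

Let $k\ge4$. Since $\ell\ge1$ by Theorem 1.2, we may assume that $n>6k$. Fix a high root. By Lemmas 4.2 and 4.3, there is $\varepsilon=\varepsilon(k)\in(0,1)$ such that every plain class satisfies
$$\operatorname{ex}(R)\le\Big(\frac{k-2}2-\varepsilon\Big)|R|.$$
Here we use Lemma 4.2 for large classes and Lemma 4.3 for small ones.

By Lemmas 3.1 and 4.1, the sum of $s(R)+1$ over the other classes is $O(\ell)$. A vertex in no class has at most two arcs. So the arcs for a high root have total weight at most $(\frac{k+2}2-\varepsilon)n+O(\ell)$.

For each of the $\ell$ low roots, the total weight is at most $6n$, by Proposition 3.11. Lemma 3.3 now gives
$$e_H\le\Big(\frac{k+2}2-\varepsilon\Big)n+O(\ell).$$
Substituting this into (3.6) yields $2\varepsilon n\le O(\ell)$, as required.

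Finally, let $k=1$. The maximal 2-connected subgraphs $G_1,\dots,G_b$ of $G$ cover its edges and are minimal factor-critical (see [6]). Each $G_i$ is a triangle or has at least five vertices. So Theorem 1.2 gives $\ell(G_i)\ge\max\{3,|V(G_i)|/3\}$. There are at most $2(b-1)$ incidences between cut vertices and the $G_i$. Hence
$$\ell\ge\sum_i(\ell(G_i)-2)\ge\tfrac13\sum_i\ell(G_i)\ge\frac n9.\qquad∎$$

## 5 Proof of Theorem 1.5

If an edge is critical in a graph, then it belongs to every $k$-factor-critical spanning subgraph. So it suffices to construct $k$-factor-critical graphs in which many vertices are incident with at least $k+2$ critical edges, and then to pass to a minimal spanning subgraph.

Let $k\ge2$ be even, $b\ge0$ and $m\ge3$. We define $G(k,b,m)$ as follows.

- Take disjoint cliques $X_1,\dots,X_m$ of order $k$, called *layers*.
- Join each two consecutive layers by a cycle of length $2k$ that alternates between them.
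- For each layer, add $b$ new *pairs* of adjacent vertices, each completely joined to that layer.

For $k=2$ and $b=0$, this is the familiar chain of copies of $K_4$ glued along 2-vertex cuts.

**Lemma 5.1.** *$G=G(k,b,m)$ is $k$-factor-critical, and every edge not inside a layer is critical.*

*Proof.* Let $|S|\ge k$, and suppose that $S$ has $\sigma$ vertices in layers and $\pi$ vertices in pairs. By parity, it suffices to show that $c_o(G-S)\le\sigma+\pi-k+1$.

At most $\pi$ odd components of $G-S$ miss all layers. Each of the other components, say $g$ in number, consists of the remaining vertices of a run of consecutive layers and their pairs. If $\sigma<k$, then $G-S$ is connected.

Between two successive runs, either a whole layer lies in $S$, or two consecutive layers, neither contained in $S$, have no remaining edge between them. In the latter case these two layers contain at least $k+1$ vertices of $S$, and so each contains at least two. Hence $\sigma\ge k+2(g-2)$ when $g\ge2$.

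If $\sigma>k$, this gives $g\le\sigma-k+1$, as required. The same holds if $\sigma=k$ and $g\le1$. If $\sigma=k$ and $g=2$, then $S$ contains one whole layer and meets no other. Every odd component has then lost a vertex of a pair, so $c_o(G-S)\le\pi$. Thus $G$ is $k$-factor-critical.

The vertices of pairs have degree $k+1$, so their edges are critical. Let $u\in X_i$ have the neighbors $v,w\in X_{i+1}$. In $G-uv$, the $k$-set $X_i-u+w$ cuts off an odd set, consisting of $u$, the layers before $X_i$, and the pairs of $X_1,\dots,X_i$. So $uv$ is critical. ∎

**Proof of Theorem 1.5.** In $G(k,b,m)$, each vertex of $X_2\cup\dots\cup X_{m-1}$ is incident with $4+2b$ critical edges.

**Case 1.** $k$ is even.

Take $b=(k-2)/2$. Then $n=(2k-2)m$, and a minimal spanning subgraph has at most $(k-2)m+2k$ low vertices. This proves part 2, and also part 1 for $k=2$.

**Case 2.** $k\ge5$ is odd.

Add a vertex $z$ adjacent to all vertices of $G_0=G(k-1,\frac{k-1}2,m)$. The result is $k$-factor-critical. Indeed, given $k$ vertices of $G_0$, take a perfect matching after deleting $k-1$ of them, and match $z$ to the partner of the last one.

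Edges critical in $G_0$ remain critical, as one sees by deleting $z$. Each vertex of $X_2\cup\dots\cup X_{m-1}$ is incident with $k+3$ of them. Since $n=2(k-1)m+1$, part 3 follows for these $k$.

**Case 3.** $k=3$.

Obtain $G$ from $G(2,0,m)$ by adding a vertex $z$ adjacent to $X_1\cup X_m$. Then $\{z\},X_1,\dots,X_m$ is a cyclic sequence of cliques in which consecutive cliques are completely joined.

Let $|S|\ge3$. If $G-S$ has $g\ge2$ components, then $S$ contains at least $g$ of these cliques, so $|S|\ge2g-1$. Thus $c_o(G-S)\le|S|-2$, except possibly when $S=X_i+z$. In that case all components are even. By parity, $G$ is 3-factor-critical.

An edge between two layers is critical, as one sees by deleting $z$ and the other two vertices of these layers. For $1<i<m$, the edge inside $X_i$ is also critical: without it, deleting $X_{i-1}\cup X_{i+1}$ isolates two vertices. These edges have the same form as the edges of type 2 in [4].

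So every vertex of $X_2\cup\dots\cup X_{m-1}$ is incident with five critical edges, and a minimal spanning subgraph has at most five low vertices. This proves parts 1 and 3 for $k=3$. ∎
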